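\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem \ref{half}}
\newtheorem*{mainB}{Theorem \ref{cone}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exit times of Markov walks with an $L_2$-spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tail of the exit time of a Markov walk from a half-line and from a cone, and the limit law of the walk that has not yet left. The driving chain is only assumed to have an $L_2$-spectral gap. It need not be reversible or Harris recurrent, and the steps need not depend continuously on the state. For the half-line a finite second moment suffices, which is optimal. For a star-like cone with exponent $p$, in particular for any convex cone, a moment of some order larger than $\max\{p,2\}$ suffices. The results hold for almost every initial state and for initial distributions with a sufficiently integrable density.
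\end{abstract}

\section{Introduction and results}

Many questions about dependent sums concern the probability that all partial sums stay in a given region. Let $(X_n)_{n\ge0}$ be a Markov chain on a standard Borel space $D$, with Markov operator $P$ and stationary distribution $\pi$. Write $S(f)=\int_D f\,d\pi$. For $f\colon D\to\R^d$ with $S(f)=0$, an open cone $\C\subset\R^d$ and $y\in\overline\C$ put
\[
T_n=\sum_{k=1}^n f(X_k),\qquad Z_n=y+T_n,\qquad \tau=\tau_y=\min\{n\ge1\mid Z_n\notin\C\}.
\]
We call $(Z_n)$ a Markov walk. We write $\P_x$ if $X_0=x$, and $\P_\nu$ if $X_0$ has distribution $\nu$. Two instances show what the event $\{\tau>n\}$ describes.
\begin{itemize}
\item Let $\C=(0,\infty)$ and $y=0$. Then $\tau>n$ means that each of the first $n$ ergodic averages of $f$ overestimates the integral.
\item Let $\C=\{z\mid z_1<\dots<z_d\}$. Then $\tau>n$ means that $d$ particles driven by a common Markovian environment keep their order for $n$ steps.
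\end{itemize}
For independent steps $\P(\tau>n)$ decays like the corresponding probability for Brownian motion. On the half-line this needs only a finite variance \cite{Sp,Ig}. For cones it is a theorem of Denisov and Wachtel \cite{DW15}. For Markov walks on the half-line it was proved by Grama, Lauvergnat and Le Page \cite{GLL}. They need more than two moments, a spectral gap on a Banach space with continuous point evaluations, and bounds for the Fourier operators on that space. Are a spectral gap on $L_2$ and a finite variance enough? And does the same gap yield the theorem for cones? To our knowledge both questions were open. We answer them in the affirmative.

Throughout we assume that for some $M<\infty$ and $\beta\in(0,1)$
\begin{equation}\label{gap}
\norm{P^k-S}{L_2\to L_2}\le M\beta^k,\qquad k\ge0,
\end{equation}
where $L_s=L_s(D,\pi)$. An $L_2$-spectral gap is the case $M=1$. For $f\in L_2$ the matrix $\Sigma=\lim n^{-1}\E_\pi T_n^{}T_n^\top$ exists. We assume that it is invertible, and after a linear change of coordinates that $\Sigma=I$.

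The cone $\C\neq\emptyset,\R^d$ is assumed to be \emph{star-like}: there is a vector $e$ such that
\begin{equation}\label{star}
z+te+v\in\C\qquad\text{for all } z\in\C,\ t\ge0,\ |v|\le t .
\end{equation}
Every convex cone is star-like. Let $u$ be the positive harmonic function in $\C$ that vanishes on the boundary, extended by zero. It is homogeneous of some degree $p>0$. Let $\mu$ be the probability measure with density proportional to $u(v)e^{-|v|^2/2}$, and let $\kappa>0$ be the constant in \eqref{bm} below. For the half-line we have $u(z)=z_+$, $p=1$, $\kappa=\sqrt{2/\pi}$, and $\mu$ is the Rayleigh distribution. Our goal is to prove that the limit
\begin{equation}\label{V}
V(x,y)=\lim_{n\to\infty}\E_x[u(Z_n);\tau>n]
\end{equation}
exists and is finite, and that for all bounded continuous $\varphi\colon\R^d\to\R$
\begin{equation}\label{limit}
\lim_{n\to\infty}n^{p/2}\,\E_x[\varphi(Z_n/\sqrt n);\tau>n]=\kappa\,V(x,y)\int\varphi\,d\mu .
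\end{equation}
Thus, where $V(x,y)>0$, we get $\P_x(\tau>n)\sim\kappa V(x,y)n^{-p/2}$, and the law of $Z_n/\sqrt n$ given $\tau>n$ tends to $\mu$. The main results are the following.

\begin{mainA}
Let $\C=(0,\infty)$ and $f\in L_2$. Then \eqref{V} and \eqref{limit} hold for $\pi$-almost every $x$ and all $y\ge0$. Moreover $V(x,y)/y\to1$ as $y\to\infty$.
\end{mainA}

\begin{mainB}
Let $\C$ be star-like and $f\in L_q$ for some $q>\max\{p,2\}$. Then \eqref{V} and \eqref{limit} hold for $\pi$-almost every $x$ and all $y\in\overline\C$. Moreover $V(x,y)=u(y)+o(|y|^p)$ as $|y|\to\infty$.
\end{mainB}

We also prove upper bounds that are uniform in $n$. They allow us to integrate \eqref{limit} against an initial distribution. In particular, $\P_\pi(T_1>0,\dots,T_n>0)\sim c\,n^{-1/2}$ with $c>0$ for every centered $f\in L_2$ of positive asymptotic variance, see Corollary~\ref{pers}. For general cones we do not reach the endpoint $q=\max\{p,2\}$.

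Section~\ref{mc} collects the estimates for the chain. Sections~\ref{sechalf} and~\ref{seccone} treat the half-line and the cones. Section~\ref{ex} contains examples, and Section~\ref{notes} relates the results to the literature.

\section{Markov chains}\label{mc}

We abbreviate
\[
Q_t=\P_x(\tau>t),\qquad V_n=\E_x[u(Z_n);\tau>n],\qquad T_n^*=\max_{k\le n}|T_k|,
\]
and $\F_k=\sigma(X_0,\dots,X_k)$. Norms of random variables refer to $\P_\pi$. Constants, including those hidden in $\lesssim$, never depend on $n$, $x$ or $y$. Exceptional $\pi$-null sets never depend on $y$.

For a fixed $s\in(1,\infty)$, the letter $R$ denotes a function $R\ge1$ in $L_s$ that does not depend on $n$ or $y$. It may be enlarged from line to line. By $E_n$ we denote nonnegative functions on $D$, independent of $y$, with $\norm{E_n}{s}=O(n^{-a})$ for every $a$. Then $\sum_n n^aE_n\in L_s$. Hence $E_n\le n^{-a}R$ for any fixed $a$ and a suitable $R$.

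\subsection*{Decoupling}

The norm of $P^k-S$ is at most $2$ on $L_1$ and on $L_\infty$. By \eqref{gap} and the Riesz--Thorin theorem, for each $s\in(1,\infty)$ there is $c>0$ with
\begin{equation}\label{Ls}
\norm{P^k-S}{L_s\to L_s}\lesssim e^{-ck},
\end{equation}
see \cite{Ro} and \cite[Section 3.1]{Ru}.

\begin{lemma}\label{dec}
Let $0\le k\le m$ and let $W\ge0$ be a measurable function of $(X_i)_{i\ge m}$ with $\norm Ws<\infty$. There is a function $E\ge0$ with $\norm Es\lesssim e^{-c(m-k)}\norm Ws$ such that
\[
\E_x[W;\Lambda]\le\P_x(\Lambda)\,\E_\pi W+E(x),\qquad x\in D,\ \Lambda\in\F_k .
\]
\end{lemma}

\begin{proof}
Let $w(x)=\E[W\mid X_m=x]$. Then $\E_x[W;\Lambda]=\E_x[P^{m-k}w(X_k);\Lambda]$. Take $E=P^k|P^{m-k}w-S(w)|$ and use \eqref{Ls}.
\end{proof}

Let $f\in L_q$ with $2\le q<\infty$. By \eqref{Ls} the functions $g=\sum_{k\ge0}P^kf$ and $r=Pg$ belong to $L_q$. The variables $\xi_k=g(X_k)-r(X_{k-1})$ are martingale differences, and
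\begin{equation}\label{mart}
T_n=\xi_1+\dots+\xi_n+r(X_0)-r(X_n).
\end{equation}
This is the decomposition of Gordin and Lif\v sic \cite{GL}. It gives $\Sigma=\E_\pi\xi_1^{}\xi_1^\top$. Together with the inequalities of Burkholder and Doob it also gives
\begin{equation}\label{mom}
\norm{T_n^*}{q}\lesssim\sqrt n\,\norm fq ,
\end{equation}
with a constant that does not depend on $f$.

\begin{lemma}\label{surv}
Let $f\in L_q$, $0<b\le q/s$ and $0\le a<b/2$. There is $R\in L_s$ such that
\[
\E_x(T_n^*)^b\lesssim n^{b/2}+R(x).
\]
If moreover $N\ge1$ and $Q_k\le Nk^{-a}$ for all $k\ge1$, then
\[
\E_x[(T_n^*)^b;\tau>n]\lesssim Nn^{b/2-a}+R(x).
\]
\end{lemma}

\begin{proof}
Let $2^J\le n<2^{J+1}$ and $U_j=\max_{2^j\le k\le2^{j+1}}|T_k-T_{2^j}|$. Fix $0<\theta<b/2-a$ and put $w_j=2^{\theta\min\{j,J-j\}}$. The sum $\sum_{j=0}^Jw_j^{-1/b}$ is bounded uniformly in $J$, so
\[
(T_n^*)^b\lesssim|f(X_1)|^b+\sum_{j=0}^Jw_jU_j^b .
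\]
Lemma~\ref{dec} and \eqref{mom} yield $\E_x[U_j^b;\tau>2^{j-1}]\lesssim N2^{j(b/2-a)}+E_{2^j}(x)$. Bound $w_j$ by $2^{\theta(J-j)}$ in the first term and by $2^{\theta j}$ in the second. This proves the second estimate with $R=1+P|f|^b+\sum_j2^{\theta j}E_{2^j}$. The same argument with $N=1$, $a=0$ and no restriction on $\tau$ proves the first.
\end{proof}

\subsection*{Comparison with Brownian motion}

Let $B$ be a standard Brownian motion in $\R^d$ on the time interval $[0,1]$.

\begin{prop}\label{coup}
Let $f\in L_2$. There are nonincreasing numbers $\e_n\in[n^{-1/3},1]$ with $\e_n\to0$, and sets $G_n$ with $\pi(G_n^c)\le\e_n$, with the following property. For $x\in G_n$ the chain started at $x$ can be coupled with $B$ so that
\[
\sup_{0\le t\le1}\bigl|n^{-1/2}T_{\lceil nt\rceil}-B_t\bigr|\le\e_n
\]
with probability at least $1-\e_n$. If $f\in L_q$ with $q>2$, one can take $\e_n\lesssim n^{-\alpha}$ for some $\alpha>0$.
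\end{prop}

\begin{proof}
Let $\omega_n$ be the polygon through the points $(k/n,T_k/\sqrt n)$. Let $\Delta_n(x)$ be the supremum of $|\E_xF(\omega_n)-\E F(B)|$ over all functions $F$ on $C([0,1],\R^d)$ with $|F|\le1$ and Lipschitz constant at most $1$. The Prokhorov distance of the two laws is $\lesssim\Delta_n(x)^{1/2}$, and Strassen's theorem turns it into a coupling, see \cite[Sections 11.3 and 11.6]{Du}. With probability $1-O(n^{-1/3})$, the oscillation of $B$ on every interval of length $1/n$ is at most $n^{-1/3}$. By Markov's inequality it is therefore enough to show that $S(\Delta_n)\to0$, at a polynomial rate if $q>2$.

Let $q>2$. Put $\delta=\min\{1,q-2\}$, $J=\lfloor n^{\delta/20}\rfloor$ and $k_j=\lfloor jn/J\rfloor$. For $v\in(\R^d)^J$ let $\Pi v$ be the polygon that starts at $0$ and has the value $v_j$ at time $k_j/n$. Let $A_k\colon\R^d\to(\R^d)^J$ copy a vector into the components with $k_j\ge k$ and put zero into the others. Let $\zeta\in(\R^d)^J$ and $\zeta_1,\zeta_2,\ldots\in\R^d$ be standard Gaussian vectors, independent of each other and of the chain. Set
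\[
Y_k=n^{-1/2}\sum_{i\le k}A_i\xi_i,\qquad
F_k(v)=\E F\Bigl(\Pi\Bigl(v+n^{-1/2}\sum_{k<i\le n}A_i\zeta_i+\zeta/J\Bigr)\Bigr).
\]
All bounds below are functions of $x$ that do not depend on $F$, and we record their $\pi$-integrals. By \eqref{mart}, and by \eqref{mom} applied to each block,
\[
|\E_xF(\omega_n)-\E_xF_n(Y_n)|+|\E F(B)-F_0(0)|
\]
has a bound with integral $O(J^{1/q-1/2})$.

Because of the term $\zeta/J$ and $\Vert A_k\Vert\le\sqrt J$, the second and third derivatives of $w\mapsto F_k(v+A_kw)$ are $O(J^5)$. We expand each difference $\E_xF_k(Y_k)-\E_xF_{k-1}(Y_{k-1})$ by Taylor's formula. The first order terms vanish, and the remainders contribute $O(J^5n^{-\delta/2})$ in total. What is left is
\[
\frac1{2n}\sum_{k=1}^n\E_x\langle H_k,\Gamma(X_{k-1})-I\rangle,\qquad
H_k=A_k^\top\nabla^2F_k(Y_{k-1})A_k^{},\quad\Gamma(x)=\E_x\xi_1^{}\xi_1^\top .
\]
Since $q/2>1$, \eqref{Ls} gives $\Gamma-I=\psi-P\psi$ with $\psi\in L_{q/2}$. The matrix $H_k$ is $\F_{k-1}$-measurable, so we may replace $\Gamma(X_{k-1})-I$ by $\psi(X_{k-1})-\psi(X_k)$ and sum by parts. For all but $J$ indices we have $A_{k+1}=A_k$, and then
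\[
|H_{k+1}-H_k|\lesssim J^5n^{-\delta/2}(1+|\xi_k|)^\delta .
\]
By H\"older's inequality $(1+|\xi_k|)^\delta|\psi(X_k)|$ is $\P_\pi$-integrable. Altogether
\[
S(\Delta_n)\lesssim J^{1/q-1/2}+J^5n^{-\delta/2}+J^6/n,
\]
which decays polynomially.

If only $f\in L_2$, we approximate $f$ in $L_2$ by bounded centered functions $\tilde f$. The asymptotic covariance is continuous on $L_2$, so we may normalize $\tilde f$ to have $\Sigma=I$. By \eqref{mom} and the first part, $\limsup_nS(\Delta_n)\lesssim\norm{f-\tilde f}{2}$. The right side is arbitrarily small.
\end{proof}

Let $\mathcal A$ be the set of paths that stay in $\C$ during $[0,1]$. Let $x\in G_n$, $z\in\C$ and $\tilde z=z/\sqrt n$. Where the coupling succeeds, \eqref{star} gives
\begin{equation}\label{sand}
\tilde z-\e_ne+B\in\mathcal A\quad\Longrightarrow\quad\tau_z>n\quad\Longrightarrow\quad\tilde z+\e_ne+B\in\mathcal A .
\end{equation}
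From now on $\varphi\colon\R^d\to[0,1]$ is a fixed Lipschitz function. It suffices to prove \eqref{limit} for these. With $h_\varphi(w)=\E[\varphi(w+B_1);w+B\in\mathcal A]$ we obtain
\begin{equation}\label{comp}
h_\varphi(\tilde z-\e_ne)-C\e_n\le\E_x\bigl[\varphi\bigl((z+T_n)/\sqrt n\bigr);\tau_z>n\bigr]\le h_\varphi(\tilde z+\e_ne)+C\e_n .
\end{equation}
The next statement reduces \eqref{limit} to \eqref{V} and an upper bound for $Q_k$. The exponents $\gamma\le\min\{1,p\}$ and $p'>p$ are those of \eqref{hoel} and \eqref{bm}.

\begin{prop}\label{red}
Let $f\in L_q$, $p<b\le\min\{p',q/s\}$ and $0\le\eta\le p/2$. Suppose that $N\ge1$ and $Q_k\le Nk^{-p/2+\eta}$ for all $k\ge1$. Then, for $\sqrt n\le m\le n/2$ and $k=n-m$,
\begin{multline*}
\Bigl|k^{p/2}\E_x[\varphi(Z_n/\sqrt k);\tau>n]-\kappa V_m\int\varphi\,d\mu\Bigr|\\
\lesssim Nm^\eta\Bigl(\Bigl(\frac nm\Bigr)^{p/2}\e_m^\gamma+\Bigl(\frac mn\Bigr)^{(b-p)/2}\Bigr)+\frac{|y|^b+R(x)}{n^{(b-p)/2}} .
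\end{multline*}
\end{prop}

\begin{proof}
Put $\tilde z=Z_m/\sqrt k$. On $\{\tau>m\}$, the Markov property and \eqref{comp}, \eqref{hoel}, \eqref{bm} show that
\[
\Bigl|\E_x[\varphi(Z_n/\sqrt k)\1_{\{\tau>n\}}\mid\F_m]-\kappa u(\tilde z)\int\varphi\,d\mu\Bigr|\lesssim\e_m^\gamma+|\tilde z|^b+\1_{\{X_m\notin G_k\}} .
\]
Integrate over $\{\tau>m\}$ and multiply by $k^{p/2}$. The term with $|\tilde z|^b$ is bounded by Lemma~\ref{surv}. For the last term, Lemma~\ref{dec} gives $\P_x(\tau>m,X_m\notin G_k)\le\e_mQ_{m/2}+E_m(x)$. Here $E_m$ is the sum of the error functions for all $k\le m^2$, and $n^{b/2}E_m\le m^bE_m\le R$.
\end{proof}

\section{The half-line}\label{sechalf}

In this section $\C=(0,\infty)$, $f\in L_2$, and $s=2$ unless stated otherwise. The main task is to control the state of the chain at the exit time. Put
\[
h=|f|+|r|\in L_2,\qquad O_n=\E_x[h(X_\tau);\tau\le n].
\]
Until Theorem~\ref{half}, $n$ is a sufficiently large power of $2$, and $t=n^{2/5}$, $\ell=\lceil\log^2n\rceil$. We first bound the time that the surviving walk spends near the boundary.

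\begin{lemma}\label{green}
For $t\le a\le\sqrt n$ we have
\[
\sum_{k=n/2}^{2n}\P_x(\tau>k,\,Z_k\le2a)\lesssim a^2Q_{n/4}+E_n(x).
\]
The function $E_n$ may depend on $a$, but the bounds for its norm do not.
\end{lemma}

\begin{proof}
Let $L=\lceil a^2\rceil$ and $w(x)=\P_x(T_L\le-3a)$. By Proposition~\ref{coup}, $S(w)\ge3c_0$ for an absolute constant $c_0>0$. Let $H=\{x\mid\P_x(T_{\ell+L}\le-2a)\ge c_0\}$. We have
\[
\P_x(T_{\ell+L}\le-2a)\ge P^\ell w(x)-\P_x(T_\ell>a),
\]
so \eqref{gap} and \eqref{mom} give $\pi(H^c)\lesssim\beta^{2\ell}+\ell/a^2\lesssim\ell/a^2$. By the Markov property,
\[
c_0\,\P_x(\tau>k,\,Z_k\le2a,\,X_k\in H)\le\P_x(k<\tau\le k+\ell+L).
\]
The sum of the right side over $k\ge n/2$ is at most $(\ell+L)Q_{n/2}$. By Lemma~\ref{dec}, the terms with $X_k\notin H$ add up to at most $Cn\ell a^{-2}Q_{n/4}+E_n(x)$. Finally $n\ell\le a^4$.
\end{proof}

\begin{prop}\label{over}
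There are numbers $\delta_j\ge0$ with $\sum_j\delta_j<\infty$ such that, for large $n=2^j$,
\[
O_{2n}-O_n\le\delta_j\sqrt n\,Q_{n/4}+E_n(x).
\]
\end{prop}

\begin{proof}
Exits with $h(X_\tau)\le t$ contribute at most $tQ_n$. Put $\bar h=h\1_{\{h>t\}}$, so that $S(\bar h)\lesssim1/t$. For $n<k\le2n$ let
\[
\Phi_k=\sum_{i=0}^{\ell-1}|f(X_{k-i})|,\qquad\Psi_k=\sum_{i=\ell}^{2\ell-1}|f(X_{k-i})| .
\]
Lemma~\ref{dec}, integrated against $\pi$, gives
\[
\E_\pi[\bar h(X_k);\Psi_k>t]\le S(\bar h)\,\P_\pi(\Psi_k>t)+Ce^{-c\ell}\lesssim\ell^2t^{-3}\le1/n .
\]
A second application, with $\Lambda=\{\tau>n/4\}$, shows that
\[
\sum_{n<k\le2n}\E_x[\bar h(X_k);\tau=k,\Psi_k>t]\lesssim Q_{n/4}+E_n(x).
\]

Now suppose that $\tau=k$ and $\Psi_k\le t$. Then $Z_{k-2\ell}\le t+\Phi_k$. Let $a_i=2^it$, and let $m$ be the largest index with $a_m\le\sqrt n$. Split $[0,\infty)$ into the intervals $I_0=[0,a_0]$, $I_i=(a_{i-1},a_i]$ for $1\le i\le m$, and $I_{m+1}=(a_m,\infty)$. The variable $W_{k,i}=\bar h(X_k)\1_{\{\Phi_k\in I_i\}}$ depends only on times after $k-\ell$. Its $\P_\pi$-expectation $w_i$ does not depend on $k$. For $i\le m$, Lemmas~\ref{dec} and~\ref{green} give
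\[
\sum_{n<k\le2n}\E_x[W_{k,i};\tau>k-2\ell,\,Z_{k-2\ell}\le2a_i]\lesssim w_ia_i^2\,Q_{n/4}+E_n(x).
\]
For $i=m+1$ we drop the condition on $Z_{k-2\ell}$ and get the same bound with $n$ in place of $a_i^2$. Summing over $i$ we arrive at
\begin{equation}\label{ov1}
O_{2n}-O_n\lesssim Q_{n/4}\Bigl(t+\E_\pi\bigl[\bar h(X_0)\min\{n,t^2+\Phi_0^2\}\bigr]\Bigr)+E_n(x),
\end{equation}
where the stationary chain has been extended to negative times.

The variable $\Phi_0$ depends on $n$ through $\ell$. To remove this dependence, let
\[
f_i=|f|\1_{\{|f|>i^2\}},\qquad\Phi_*=\sum_{i\ge0}f_i(X_{-i}).
\]
Then $\Phi_0\le\ell^3+\Phi_*\le t+\Phi_*$. Since $S(f_i)\le\norm f2^2/i^2$ for $i\ge1$, \eqref{gap} implies
\[
\E_\pi[h(X_0)\Phi_*]=\sum_{i\ge0}S(f_i\,P^ih)\le\sum_{i\ge0}\bigl(S(f_i)S(h)+M\beta^i\norm f2\norm h2\bigr)<\infty .
\]
By \eqref{ov1} the assertion holds with
\[
\delta_j=C\Bigl(2^{-j/10}+\E_\pi\bigl[h(X_0)\min\{2^{j/2},2^{-j/2}\Phi_*^2\}\bigr]\Bigr).
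\]
These numbers are summable because $\sum_j\min\{2^{j/2},2^{-j/2}\Phi_*^2\}\lesssim\Phi_*$.
\end{proof}

\begin{theorem}\label{half}
Let $\C=(0,\infty)$ and $f\in L_2$. For $\pi$-almost every $x$ and all $y\ge0$, the relations \eqref{V} and \eqref{limit} hold, and $V(x,y)/y\to1$ as $y\to\infty$. There is $R\in L_2$ with
\begin{equation}\label{uphalf}
\sqrt n\,\P_x(\tau>n)\lesssim y+R(x),\qquad n\ge1 .
\end{equation}
If $d\nu/d\pi\in L_2$, then \eqref{limit} holds under $\P_\nu$ with the finite constant $V(\nu,y)=\int V(x,y)\,\nu(dx)$.
\end{theorem}

\begin{proof}
By \eqref{mart}, $Z_n+r(X_n)$ is a $\P_x$-martingale for almost every $x$. Optional stopping gives
\begin{equation}\label{stop}
V_n=y+r(x)-\E_x[Z_\tau+r(X_\tau);\tau\le n]-\E_x[r(X_n);\tau>n].
\end{equation}
Here $|Z_\tau+r(X_\tau)|\le h(X_\tau)$. By Lemma~\ref{dec}, the last term is at most $\norm r1Q_{n/2}+E_n(x)$ in absolute value. Hence $V_n\le y+R(x)+O_n$.

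For $\varphi=1$ we have $h_\varphi(w)\le w_+$. So \eqref{comp} and Lemma~\ref{dec} give
\[
Q_{2n}\le V_n/\sqrt n+C\e_nQ_{n/2}+E_n(x).
\]
Put $A_j=2^{j/2}Q_{2^j}$ and $N_j=y+R(x)+O_{2^j}$. For a suitable $R$ and all large $j$ we obtain $A_{j+1}\le2N_j+\frac12A_{j-1}$. The sequence $(N_j)$ is nondecreasing and $N_j\ge1$, so induction shows $A_{j+1}\lesssim N_j$ for all $j$. Proposition~\ref{over} now gives
\[
N_{j+1}\le(1+C\delta_j)N_j+E_{2^j}(x)
\]
for large $j$. For fixed $n$ we have $O_n\le\sum_{k\le n}P^kh$, and this function belongs to $L_2$. After enlarging $R$ we conclude that $\sup_jN_j\lesssim y+R(x)$. This proves \eqref{uphalf} and $O_\infty<\infty$.

By \eqref{stop}, $V_n$ converges to $V(x,y)=y+r(x)-\E_x[Z_\tau+r(X_\tau)]$. For every large $j$, Proposition~\ref{over} and \eqref{uphalf} show that $\limsup_{y\to\infty}O_\infty/y\lesssim\sum_{i\ge j}\delta_i$. Hence $V(x,y)/y\to1$.

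Choose $m=m(n)\ge\sqrt n$ such that $m/n\to0$ so slowly that $(n/m)^{1/2}\e_m^\gamma\to0$. Proposition~\ref{red} with $\eta=0$, $b=3/2$ and $s=4/3$ gives \eqref{limit}. The last assertion follows from \eqref{uphalf} by dominated convergence.
\end{proof}

Condition on the first step and use \eqref{uphalf} again for dominated convergence. This shows that $V$ is harmonic for the killed walk:
\begin{equation}\label{harm}
V(x,y)=\E_x[V(X_1,Z_1);\tau>1].
\end{equation}

\begin{coro}\label{pers}
We have $V(\pi,0)>0$ and $\P_\pi(T_1>0,\dots,T_n>0)\sim\kappa V(\pi,0)\,n^{-1/2}$.
\end{coro}

\begin{proof}
Only the positivity has to be shown. Let $m_k=\min\{T_1,\dots,T_k\}$ and $l_k=\min\{0,m_k\}$, with $l_0=0$. By stationarity and $S(f)=0$ we have $\E_\pi m_k=\E_\pi l_{k-1}$. Therefore, for large $n$,
\[
\sum_{k=1}^n\E_\pi(m_k)_+=-\E_\pi l_n\ge\tfrac12\E_\pi|T_n|\gtrsim\sqrt n .
\]
Suppose that $V(\pi,0)=0$. By \eqref{harm}, $V(X_1,f(X_1))=0$ almost surely on $\{f(X_1)>0\}$. The function $|f|(|f|+R)$ is integrable, so \eqref{uphalf} and dominated convergence give
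\[
\sqrt k\,\E_\pi(m_k)_+\le\sqrt k\,\E_\pi[f(X_1);\tau_0>k]\to0 .
\]
This contradicts the previous inequality.
\end{proof}

\begin{remark}
A finite variance is needed for \eqref{limit} already for independent steps. The exponent $2$ for the initial density cannot be lowered either. Take independent copies $\omega_n$ of a centered random variable with variance one, $X_n=(\omega_n,\omega_{n+1})$ and $f(X_n)=\omega_n$. Then $P^2=S$ and $V(X_0,0)\ge(\omega_1)_+$. Suppose that $(\omega_1)_+$ has no moment of order larger than $2$. Then for each $s<2$ there is a density in $L_s$ with $V(\nu,0)=\infty$, and Fatou's lemma gives $\sqrt n\,\P_\nu(\tau_0>n)\to\infty$.
\end{remark}

\begin{remark}
For the stationary chain, \eqref{gap} cannot be replaced by reversibility together with a bounded solution of Poisson's equation. Let the chain jump from $x$ to a fixed distribution $\lambda$ with probability $a(x)>0$ and stay at $x$ otherwise, where $\int a^{-1}d\lambda<\infty$. This chain is reversible. If $f$ is bounded, centered and supported on $\{a=1\}$, then $Pf=0$. For $y>0$ we have $\P_\pi(\tau>n)\ge S((1-a)^n)$, which can decay more slowly than $n^{-1/2}$.
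\end{remark}

\section{Cones}\label{seccone}

In this section $f\in L_q$ with $\max\{p,2\}<q<\infty$, so that $\e_n\lesssim n^{-\alpha}$. We fix $s\in(1,q/p)$ and $b=\min\{p',q/s\}>p$, and we write
\[
N=|y|^p+R(x).
\]
We begin with a bound that misses the right order by an arbitrarily small power. This is enough, because every later approximation gains a fixed power of $n$.

\begin{lemma}\label{crude}
For every $\eta>0$ there is $R\in L_s$ such that $Q_n\lesssim Nn^{-p/2+\eta}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $L$ be a large integer. In this proof the constants $C$ do not depend on $L$. Put
\[
n_j=L^j,\qquad Y_j=|Z_{n_j}|/\sqrt{n_j},\qquad m_j=\E_x[(1+Y_j)^p;\tau>n_j].
\]
Note that $Q_{n_j/2}\le m_{j-1}$. By \eqref{bm}, $h_1(w)\le C|w|^p$. Apply \eqref{comp} to the $k=n_{j+1}-n_j$ steps after time $n_j$, and Lemma~\ref{dec} to the event $\{X_{n_j}\notin G_k\}$. For $j\ge j_0(L)$ this gives
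\[
Q_{n_{j+1}}\le CL^{-p/2}m_j+L^{-p}m_{j-1}+E_{n_j}(x).
\]
With $U_j=|T_{n_{j+1}}-T_{n_j}|/\sqrt{n_{j+1}}$ we have
\[
(1+Y_{j+1})^p\le C\bigl((\log L)^p+L^{-p/2}Y_j^p+U_j^p\1_{\{U_j>\log L\}}\bigr).
\]
The variables $U_j^p$ are bounded in $L_s(\P_\pi)$ by \eqref{mom}. So the central limit theorem implies
\[
\limsup_{j\to\infty}\E_\pi[U_j^p;U_j>\log L]\le\E[|B_1|^p;|B_1|\ge\log L]\le CL^{-p}.
\]
We use Lemma~\ref{dec} once more. For a possibly larger $j_0(L)$ we get
\[
m_{j+1}\le\lambda m_j+\lambda^2m_{j-1}+E_{n_j}(x),\qquad\lambda=C(\log L)^pL^{-p/2}.
\]
Fix $L$ with $2\lambda\le L^{-p/2+\eta}$. By Lemma~\ref{surv}, $m_j\lesssim N$ for $j\le j_0$. Since $\sum_j(2\lambda)^{-j}E_{n_j}\in L_s$, the recursion yields $m_j\lesssim N(2\lambda)^j$. The claim follows from $Q_{n_j}\le m_j$ and the monotonicity of $Q_n$.
\end{proof}

\begin{lemma}\label{step}
Let $\varrho\ge1$, $x\in G_k$ and $z\in\C$ with $|z|\le\varrho\sqrt k$. Then
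\[
\bigl|\E_x[u(z+T_k);\tau_z>k,\,|T_k|\le\varrho\sqrt k]-u(z)\bigr|\lesssim k^{p/2}\varrho^p(\e_k^\gamma+e^{-\varrho}).
\]
\end{lemma}

\begin{proof}
Divide by $k^{p/2}$ and use the coupling of Proposition~\ref{coup}. Put $\tilde z=z/\sqrt k$ and $w_\pm=\tilde z\pm\e_ke$. Where the coupling succeeds, \eqref{sand} and \eqref{hoel} show that the rescaled integrand lies between
\[
u(w_-+B_1)\1_{\{w_-+B\in\mathcal A,\ |B_1|\le\varrho-1\}}-C\varrho^p\e_k^\gamma
\quad\text{and}\quad
u(w_++B_1)\1_{\{w_++B\in\mathcal A\}}+C\varrho^p\e_k^\gamma .
\]
The integrand and the lower bound are $O(\varrho^p)$, so the failure of the coupling costs $O(\varrho^p\e_k)$. Removing the condition on $|B_1|$ costs $O(\varrho^pe^{-\varrho})$. By \eqref{umart} the remaining expectations are $u(w_\pm)$, and these differ from $u(\tilde z)$ by $O(\varrho^p\e_k^\gamma)$.
\end{proof}

\begin{prop}\label{cauchy}
There are $\delta,\eta>0$ such that $|V_{n+k}-V_n|\lesssim Nn^{-\eta}$ whenever $n\le k\le3n$ and $|y|\le\frac12n^{1/2+\delta}$.
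\end{prop}

\begin{proof}
Let $\delta=\alpha\gamma/b$ and $\varrho=n^\delta$. We use Lemma~\ref{crude} with $\eta=\frac12\min\{p,\delta(b-p)\}$. Consider the event
\[
\Lambda=\{\tau>n,\ |Z_n|\le\varrho\sqrt n,\ X_n\in G_k\}.
\]
By Lemma~\ref{step}, the two expectations
\[
\E_x[u(Z_n);\Lambda]\quad\text{and}\quad\E_x[u(Z_{n+k});\Lambda,\,\tau>n+k,\,|T_{n+k}-T_n|\le\varrho\sqrt k]
\]
differ by at most $CQ_nn^{p/2}\varrho^pn^{-\alpha\gamma}\lesssim Nn^{\eta-\delta(b-p)}$.

For $i\in\{n,n+k\}$, the corresponding expectation omits from $V_i$ only paths of two kinds. Paths with $T_i^*>\frac12\varrho\sqrt n$ contribute at most
\[
C(\varrho\sqrt n)^{p-b}\,\E_x[(T_i^*)^b;\tau>i]\lesssim Nn^{\eta-\delta(b-p)}
\]
by Lemma~\ref{surv}. All other omitted paths satisfy $X_n\notin G_k$ and $|Z_i|\le\varrho\sqrt n$. By Lemma~\ref{dec} they contribute at most
\[
C(\varrho\sqrt n)^p\bigl(\e_nQ_{n/2}+E_n(x)\bigr)\lesssim Nn^{\eta-\delta(b-p)} .
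\]
Since $\eta-\delta(b-p)\le-\eta$, the proof is complete.
\end{proof}

\begin{theorem}\label{cone}
Let $\C$ be star-like and $f\in L_q$ with $q>\max\{p,2\}$. For $\pi$-almost every $x$ and all $y\in\overline\C$, the relations \eqref{V}, \eqref{limit} and \eqref{harm} hold, and $V(x,y)=u(y)+o(|y|^p)$ as $|y|\to\infty$. For every $s\in(1,q/p)$ there is $R\in L_s$ with
\begin{equation}\label{upcone}
n^{p/2}\,\P_x(\tau>n)\lesssim|y|^p+R(x),\qquad n\ge1 .
\end{equation}
If $d\nu/d\pi\in L_a$ for some $a>q/(q-p)$, then \eqref{limit} holds under $\P_\nu$ with the finite constant $V(\nu,y)=\int V(x,y)\,\nu(dx)$.
\end{theorem}

\begin{proof}
Take $\delta,\eta$ from Proposition~\ref{cauchy}, and let $n_y$ be the least $n\ge1$ with $|y|\le\frac12n^{1/2+\delta}$. For every $n\ge n_y$ the sequence $(V_{2^jn})_j$ converges. Any two such sequences contain arbitrarily large indices with ratio in $[2,4]$, so they have the same limit $V(x,y)$. Moreover
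\[
|V_n-V(x,y)|\lesssim Nn^{-\eta},\qquad n\ge n_y .
\]
This proves \eqref{V}. Since $n_y\lesssim1+|y|^2$, Lemma~\ref{surv} gives $V_n\lesssim N$ for $n\le n_y$, and hence for all $n$.

As $u$ vanishes outside $\C$, we have $V_n=\E_xu(Z_{\tau\wedge n})$. So \eqref{hoel} gives
\[
|V_n-u(y)|\lesssim|y|^{p-\gamma}\bigl(\E_x(T_n^*)^p\bigr)^{\gamma/p}+\E_x(T_n^*)^p .
\]
Take $n=n_y$ and let $|y|\to\infty$. Then $n_y\to\infty$ and $n_y=o(|y|^2)$. By Lemma~\ref{surv}, $V(x,y)=u(y)+o(|y|^p)$.

Next fix $\theta\in(0,1/2)$ with $\theta p/2<(1-\theta)\alpha\gamma$. Apply Proposition~\ref{red} with $m=\lfloor n^{1-\theta}\rfloor$, using Lemma~\ref{crude} with a sufficiently small exponent. For large $n$ the error in that proposition is at most
\[
C\bigl(Nn^{-c}+|y|^bn^{-(b-p)/2}\bigr)
\]
with some $c>0$. This proves \eqref{limit}. For $\varphi=1$ it also proves \eqref{upcone} when $n$ is large and $n\ge|y|^2$. For all other $n$, \eqref{upcone} is trivial. Finally, \eqref{harm} and the assertion about $\P_\nu$ follow from \eqref{upcone} by dominated convergence. For the latter we take $s$ conjugate to a finite $a>q/(q-p)$.
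\end{proof}

\section{Examples}\label{ex}

\subsection*{Reversible samplers}
A reversible geometrically ergodic chain has an $L_2$-spectral gap \cite{RR}. Let $f\in L_2$ be a real integrand with positive asymptotic variance, and let the chain be stationary. Apply Corollary~\ref{pers} to a multiple of $f-S(f)$. The probability that each of the first $n$ ergodic averages exceeds $S(f)$ is asymptotic to $c\,n^{-1/2}$ with $0<c<\infty$.

\subsection*{Chains without regeneration}
Lubotzky, Phillips and Sarnak \cite{LPS} construct finite sets of rotations whose averaging operator on the sphere $\mathbb S^2$ has an $L_2$-spectral gap. For this chain every $n$-step distribution is singular with respect to $\pi$, so there are no small sets of positive measure. Theorem~\ref{half} still applies to every centered $f\in L_2$ with positive asymptotic variance.

\subsection*{Modulated walks}
Let the step $\chi_n\in\R^d$ be drawn from a distribution that depends on $(Y_{n-1},Y_n)$, where $(Y_n)$ satisfies \eqref{gap}. Then $X_n=(Y_n,\chi_n)$ also satisfies \eqref{gap}. Suppose that the steps are centered and have the moments required in Theorem~\ref{cone}. If $d=2$ and the asymptotic correlation of the coordinates is $\varrho\in(-1,1)$, then the exit time from the quadrant has the exponent $p=\pi/\arccos(-\varrho)$. If $\Sigma=I$, then for the chamber $z_1<\dots<z_d$ we have $u(z)=\prod_{i<j}(z_j-z_i)$. The order is then kept with probability $(\kappa V(x,y)+o(1))\,n^{-d(d-1)/4}$.

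\section{Notes and remarks}\label{notes}

The work closest to Theorem~\ref{half} is that of Grama, Lauvergnat and Le Page \cite{GLL}. They construct $V$ through the decomposition \eqref{mart} and prove the tail asymptotics and the Rayleigh limit. Their pointwise hypotheses give conclusions for every initial state, and they cover some chains without an $L_2$-gap, such as affine recursions. So neither theorem contains the other. What is new here is that \eqref{gap} and a second moment are the only requirements. The step that makes this possible is Proposition~\ref{over}. For H\"older observables of hyperbolic dynamical systems see Grama, Quint and Xiao \cite{GQX}.

The scheme of constructing $V$ and then comparing the remaining steps with Brownian motion is due to Denisov and Wachtel \cite{DW15}. Bounds that lose an arbitrarily small power, as in Lemma~\ref{crude}, appear for random walks in the work of Varopoulos \cite{Va}. Denisov, Sakhanenko and Wachtel \cite{DSW} showed that on the half-line the invariance principle can replace a strong approximation. Denisov and Zhang \cite{DZ} treat Markov chains on $\R^d$ in cones, under conditions on the one-step means and covariances at each point. In our setting the steps may have a drift at every state, and only the stationary averages are prescribed.

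For independent steps in sufficiently regular cones, the optimal moment conditions are found in \cite{DW24}. They are a $p$-th moment if $p>2$, and a second moment with a logarithmic factor if $p\le2$. Thus the threshold $\max\{p,2\}$ in Theorem~\ref{cone} cannot be lowered. The exact condition at the threshold remains open for Markov walks in general cones.

The link between persistence and the expected minimum of a process with stationary increments, used in Corollary~\ref{pers}, is the basis of the work of Aurzada, Guillotin-Plantard and P\`ene \cite{AGP}. The passage from \eqref{gap} to \eqref{Ls} goes back to Rosenblatt \cite{Ro}. Rudolf \cite[Sections 3.1 and 3.2]{Ru} gives it with explicit constants and uses it to compare expectations under a non-stationary start with stationary ones. Lemma~\ref{dec} is a comparison of this kind, with the law on the survival event in the role of the initial distribution.

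\appendix
\section{Brownian motion in a cone}

We state the facts about $u$ that are used above. They are elementary for the half-line, with $\gamma=1$ and $p'=3$. Let $d\ge2$. By \eqref{star}, $\C$ is the region above the graph of a Lipschitz function. Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $\C\cap\mathbb S^{d-1}$, with orthonormal eigenfunctions $\phi_j$ and $\phi_1>0$. Put $a_j=(\lambda_j+(d/2-1)^2)^{1/2}$. Then $p=a_1+1-d/2$ and $u(z)=|z|^p\phi_1(z/|z|)$.

Harmonic functions that vanish on a Lipschitz boundary are H\"older continuous up to it. By homogeneity there is $\gamma\in(0,\min\{1,p\}]$ such that
\begin{equation}\label{hoel}
|u(z)-u(z')|\lesssim|z-z'|^\gamma(|z|+|z'|)^{p-\gamma},\qquad z,z'\in\R^d .
\end{equation}
Since $u$ is harmonic in $\C$ and grows polynomially, optional stopping gives
\begin{equation}\label{umart}
\E[u(w+B_1);w+B\in\mathcal A]=u(w),\qquad w\in\R^d .
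\end{equation}

By \cite[Lemma 1]{BS}, Brownian motion killed outside $\C$ has at time one the transition density
\[
e^{-(|w|^2+|v|^2)/2}(|w||v|)^{1-d/2}\sum_{j\ge1}I_{a_j}(|w||v|)\,\phi_j(w/|w|)\,\phi_j(v/|v|),
\]
where $I_a$ is the modified Bessel function. Uniformly in $a\ge0$ we have $I_a(t)=(t/2)^a(1+O(t^2e^t))/\Gamma(a+1)$. We also have the standard bounds $\norm{\phi_j}{\infty}\lesssim\lambda_j^{(d-1)/4}$ and $\lambda_j\gtrsim j^{2/(d-1)}$. For $|w|\le1$ the density therefore equals
\[
c\,u(w)u(v)e^{-|v|^2/2}+O\bigl(|w|^{p'}e^{-|v|^2/4}\bigr),\qquad p'=p+\min\{2,a_2-a_1\},
\]
with a constant $c>0$. Put $\kappa=c\int u(v)e^{-|v|^2/2}dv$. For $0\le\varphi\le1$ and $p\le b\le p'$ it follows that
\begin{equation}\label{bm}
\Bigl|h_\varphi(w)-\kappa\,u(w)\int\varphi\,d\mu\Bigr|\lesssim|w|^b,\qquad w\in\R^d .
\end{equation}
For $|w|>1$ this bound is trivial.

\end{document}
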